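# Ultrametric dynamics of a manifold in a random potential without an aging ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature mean-field dynamics of an elastic manifold in a random potential, with no assumption on its large-time form. An exact identity bounds the energy from below. Any evolution that approaches the bound is ultrametric, with the correlation and response that Cugliandolo, Kurchan and Le Doussal proposed for long-range disorder. We prove that the bound is reached when a smoothing of the potential is slowly removed, in every dimension and for short-range as well as long-range disorder. The two-time functions are then explicit, with no undetermined time reparametrization. For a sudden quench we derive the marginal value of the anomaly in any dimension. For a particle in a long-range power-law potential, the whole ultrametric solution is equivalent to the decay of one response function.

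---

Vortex lattices, domain walls and charge density waves are elastic objects pinned by impurities [1]. At low temperature they do not equilibrate, and their properties depend on how they were prepared. When the number $N$ of displacement components is large, this dependence is governed by closed equations. Even then, the large-time solution has been found only by postulating its form.

The *statics* of a $d$-dimensional manifold at $N=\infty$ was solved with replicas by Mézard and Parisi [2], and much of that solution has been proved by Ben Arous and Kivimae [3]. The *dynamics* was analysed by Cugliandolo, Kurchan and Le Doussal (CKL) [4], following work on $d=0$ [5]. They assumed a separation of time scales, a weak long-term memory, a triangle relation between correlations and a generalized fluctuation-dissipation relation. They found an ultrametric solution for long-range disorder and a one-step solution for short-range disorder, both only up to a reparametrization of time.

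These assumptions are delicate. Numerical work on mixed spherical spin glasses has called them into question [6], and the recent aging phase diagram of those models still takes ultrametricity and local equilibration as inputs [7]. Rigorous work on spherical models has determined energies: the threshold reached by the pure model at low temperature [8], and the optimum reached by suitably designed algorithms [9,10].

In this Letter we derive the ultrametric solution of the manifold from the equations of motion, with error bounds. For a slow annealing the derivation is unconditional. It fixes the dependence on both times and also covers short-range disorder, where it gives a state different from the one-step solution of CKL. For a quench we reduce the assumptions to a single scalar condition. We work at zero bath temperature and take the $N=\infty$ equations as our starting point.

The Hamiltonian is
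$$H=\int d^dx\,\Big[\tfrac12(\nabla\boldsymbol\phi)^2+\tfrac\mu2\boldsymbol\phi^2+V(\boldsymbol\phi(x),x)\Big],$$
where $V$ is Gaussian with covariance $-N\delta^d(x-x')\,\mathcal V((\boldsymbol\phi-\boldsymbol\phi')^2/N)$. We put $D=2\mathcal V'$ and $g=-4\mathcal V''=-2D'$. A correlator that is admissible for all $N$ has the form [11]
$$D(b)=\int\rho(d\kappa)\,e^{-\kappa b},\qquad \rho\ge0 .$$
We assume that $\rho$ has finite moments and that $D(b)=O(b^{-\gamma})$ for some $\gamma>0$. The standard example is $D(b)=(\theta+b)^{-\gamma}$, which is long-range if $\gamma(1-d/2)<1$.

We write $\omega_k=k^2+\mu$ with $\mu>0$. The symbol $\int_k$ is the normalized integral over a bounded region of wave vectors, and a tilde denotes a function integrated over $k$. For $d=0$ there is a single mode, and in that case only we exclude a purely exponential $D$.

The manifold starts flat and follows the gradient of $H$. At time $t$ the potential is averaged over a Gaussian displacement of variance $u(t)/2$ per component, with $u$ Lipschitz and nonincreasing. This is the effect that fast fluctuations have on pinning, and it is also a classical optimization heuristic [12]. The quench is $u\equiv0$. The smoothing only shifts the argument of $\mathcal V$, so the equations of Ref. [4] take the form
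$$\dot\phi_k(t)=-\omega_k\phi_k(t)-\int_0^t ds\,\Sigma(t,s)[\phi_k(t)-\phi_k(s)]+\eta(t),\qquad\phi_k(0)=0, \tag{1}$$
$$\langle\eta(t)\eta(s)\rangle=D(B(t,s)),\qquad \Sigma(t,s)=g(B(t,s))\,\tilde R(t,s),$$
$$B(t,s)=\tfrac12[u(t)+u(s)]+\int_k\langle[\phi_k(t)-\phi_k(s)]^2\rangle .$$
Here $\eta$ is a centred Gaussian process. The response $R_k$ is the Green function of (1), so that $\phi_k(t)=\int_0^tR_k(t,s)\eta(s)\,ds$.

We also use the correlation $C_k(t,s)=\langle\phi_k(t)\phi_k(s)\rangle$, the susceptibility $\chi_k(t,s)=\int_s^tR_k(t,s')\,ds'$, and
$$m(t)=\int_0^t\Sigma(t,s)\,ds,\qquad \mathcal E(t)=\int_k\big\langle\tfrac12\omega_k\phi_k^2-\phi_k\eta\big\rangle .$$
The last quantity is the energy per site and per component.

*Aging and energy.* We first state the results. Let
$$I_j(M)=\int_k(\omega_k+M)^{-j},\qquad m_*(b)=\min_{M\ge0}\,[M+g(b)I_1(M)],$$
and let $M(b)$ be the minimizer. We take $\mu$ below the Larkin mass, $g(0)I_2(0)>1$, and define $L$ by $g(L)I_2(0)=1$. For $b\ge L$ we have $M(b)=0$. On $[0,L]$, $M(b)$ solves the replicon condition $g(b)I_2(M)=1$, and it is smooth with a strictly negative slope. It is the running mass of CKL. Define
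$$\mathcal E_*(u)=-\frac14\int_u^\infty m_*(b)\,db,\qquad \mathcal C_k(b)=\frac12\int_b^\infty\frac{g(x)\,dx}{[\omega_k+M(x)]^2},$$
and the excess energy $\Delta(t)=\mathcal E(t)-\mathcal E_*(u(t))$.

Given $\delta\le1$, we write $x\approx y$ for $|x-y|\le K\delta^\sigma$, and $x\lesssim y$ for the one-sided bound. The positive constants $K,\sigma$ depend only on the model and may change from line to line. For functions of $k$ the error is measured by $\int_k|\cdot|$.

**(A)** For every protocol, $\Delta(t)\ge0$ at all times. At any times for which $u\le L$ and $\Delta\le\delta$, taken in any order,
$$B(t,t'')\lesssim\max[B(t,t'),B(t',t'')], \tag{2}$$
$$C_k(t,s)\approx\mathcal C_k(B(t,s)). \tag{3}$$
If $\Delta\le\delta$ on all of $[0,t]$, then for $u(t)+\delta^\sigma\le b\le L$,
$$Y_k(b)\equiv\int_0^t ds\,R_k(t,s)\,\mathbf 1\{B(t,s)\le b\}\approx\frac1{\omega_k+M(b)}. \tag{4}$$

These are the relations of the CKL long-range solution, with $u$ in the role of the plateau $\tilde b^1$. Equation (2) is the ultrametric triangle rule. By (3), all modes depend on the two times only through $B$. The limiting curves in (3) and (4) give a slope $-M'(b)/g(b)$ for susceptibility against displacement, the same for all $k$. No condition on the range of the disorder enters. In particular, a state with a one-step aging scale violates (2), so its energy lies strictly above $\mathcal E_*$.

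*Annealing, two-time scalings.* Let $u(t)=\max(1/\epsilon-\epsilon t,\,0)$ with $\epsilon$ small.

**(B)** At all times $\Delta(t)\le K\epsilon^\sigma$, so (2)–(4) hold uniformly in time. Moreover, for $u(s)\le L$ and $0\le t-s\le\exp(\epsilon^{-\sigma})$,
$$B(t,s)=u(s),\qquad C_k(t,s)=\mathcal C_k(u(s)),\qquad \chi_k(t,s)=\frac1{\omega_k+M(u(s))}, \tag{5}$$
up to errors $K\epsilon^\sigma$. The last formula requires $u(s)-u(t)\ge\epsilon^\sigma$.

No unknown function of time remains. Each stage of the annealing adds an orthogonal displacement, which then stays frozen. Solutions that depend only on the earlier time are reminiscent of the heuristic theory of slowly cooled spin glasses [13].

For a power law and $0<d<4$, let $\epsilon\to0$ and then $\mu\to0$. Since $I_2(M)\propto M^{(d-4)/2}$ at small $M$, we have $M(b)\propto b^{-1/\zeta}$ at large $b$. Hence at small $k$ the annealed manifold has
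$$\mathcal C_k(0)\propto k^{-d-2\zeta},\qquad \zeta=\frac{4-d}{2(1+\gamma)},$$
for *every* $\gamma>0$. In the long-range case this is the Mézard–Parisi exponent. In the short-range case it is smaller than the value $(2-d)/2$ of the statics and of the one-step dynamical solution.

*Quench.* Let $u\equiv0$. Then $\Delta(t)$ decreases to a limit $\Delta_\infty\ge0$.

**(C)** In any dimension,
$$m(t)\to m_*(0),\qquad \lim_{\tau\to\infty}\lim_{t\to\infty}\chi_k(t,t-\tau)=\frac1{\omega_k+M(0)}. \tag{6}$$
If $\Delta_\infty=0$, then (2)–(4) become exact at large times and $\tilde R(t,0)\to0$. Conversely, for $d=0$ and a power law with $\gamma<1$, the condition $R(t,0)\to0$ implies $\Delta_\infty=0$.

Equation (6) says that the anomaly has exactly the CKL value $M(0)$. For the long-range particle, loss of memory of the initial time is both necessary and sufficient for the ultrametric solution.

*Exact relations.* We now prove these statements. The response satisfies $R_k(s,s)=1$ and
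$$\partial_tR_k(t,s)=-[\omega_k+m(t)]R_k(t,s)+\int_s^tdt'\,g(B(t,t'))\tilde R(t,t')R_k(t',s).$$
With an integrating factor, this is a Volterra equation with positive coefficients. Iterating it shows that $R_k\ge0$, and that $R_k$ increases if $g$ is raised or if $m$ or $\omega_k$ is lowered.

The function $1-R_k(\cdot,s)$ solves the corresponding linear equation with a nonnegative source. Also, the constant $1$ solves (1) with force $\omega_k$ and initial value $1$. Therefore
$$0\le R_k\le1,\qquad \omega_k\chi_k(t,0)+R_k(t,0)=1. \tag{7}$$
In particular, $m$, $\chi_k$ and $C_k$ are bounded uniformly in time.

Let $v=\int_k\langle\dot\phi_k^2\rangle$. The potential energy is $-\int_0^t\tilde R\,D(B)\,ds$. Its derivative is $-\int_k\langle\dot\phi_k\eta\rangle+\frac12\int_0^t\Sigma\,\partial_tB\,ds$, where
$$\partial_tB=\tfrac12\dot u+2\int_k\langle\dot\phi_k(t)[\phi_k(t)-\phi_k(s)]\rangle .$$
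Adding the elastic part and using (1) gives
$$\dot{\mathcal E}=-v+\tfrac14\dot u\,m,\qquad \dot\Delta=-v+\tfrac14\dot u\,[m-m_*(u)]. \tag{8}$$

Next fix $t$. For $X=\int y(ds)\,\eta(s)$, with $y$ a finite signed measure on $[0,t]$, put $\|X\|^2=\langle X^2\rangle$ and
$$\ell(X)=\int y(ds)\,g(B(t,s)),\qquad A_kX=\int y(ds)\,g(B(t,s))[\phi_k(t)-\phi_k(s)].$$
We claim that
$$|\ell(X)|\le K\|X\|,\qquad \int_k\|A_kX\|^2\le g(u(t))\,\|X\|^2. \tag{9}$$
To see this, write $B(s,s')=B(t,s)+B(t,s')-u(t)-2\Gamma(s,s')$, where $\Gamma$ is the Gram kernel of the vectors $\phi(t)-\phi(s)$. Then
$$\|X\|^2=\sum_{j\ge0}\int\rho(d\kappa)\,e^{\kappa u(t)}\iint y(ds)y(ds')\,e^{-\kappa B(t,s)-\kappa B(t,s')}\frac{[2\kappa\Gamma(s,s')]^j}{j!}.$$
Every term is nonnegative, by the Schur product theorem. Keep the term $j=0$ or $j=1$, use $g(b)=\int2\kappa\,\rho(d\kappa)e^{-\kappa b}$, and apply Cauchy–Schwarz in $\kappa$. This gives the two inequalities.

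Since $\dot m=\ell(\int_k\dot\phi_k)+\int_0^t\tilde R\,g'(B)\,\partial_tB\,ds$, it follows that
$$|\dot m|\le K(\sqrt v+|\dot u|). \tag{10}$$

*Formal solution by generations.* We split the exact solution into independent Gaussian pieces. They are analogous to the orthogonal increments of message-passing schemes [9,14], and $\mathcal E_*$ is the counterpart of the algorithmic threshold of Refs. [9,10].

Keep the exact $R_k$ fixed. Set $B_{-1}=\infty$ and
$$B_0(t,s)=\tfrac12[u(t)+u(s)]+\tilde C(t,t)+\tilde C(s,s).$$
For $n\ge1$ define
$$C_k^{(n)}(t,s)=\iint dt'ds'\,R_k(t,t')R_k(s,s')\,D(B_{n-1}(t',s')),\qquad B_n=B_0-2\tilde C^{(n)},$$
with $C^{(0)}_k=0$. Since $R_k\ge0$, induction shows that $B_n$ decreases with $n$ and stays above $B$. Also $B_{n+1}-B\le g(0)\int_0^t\!\int_0^s(B_n-B)$, so $B_n\to B$ locally uniformly.

The kernels $D(B_{n-1})-D(B_{n-2})$ are positive semidefinite. This follows by induction, because $e^{-\kappa B_0}$ has rank one and
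$$e^{-\kappa B_n}-e^{-\kappa B_{n-1}}=e^{-\kappa B_0}\,e^{2\kappa\tilde C^{(n-1)}}\big(e^{2\kappa(\tilde C^{(n)}-\tilde C^{(n-1)})}-1\big),$$
where products and exponentials are pointwise. Let $\eta^{(n)}$ be independent Gaussian processes with these covariances, and let $\phi_k^{(n)}=R_k\eta^{(n)}$. Their sums over $n$ have the law of $(\eta,\phi_k)$.

Write $r_n(t)=B_n(t,t)$, which decreases to $u(t)$. At equal times,
$$\langle(\eta^{(n)})^2\rangle=\tfrac12\int_{r_{n-1}}^{r_{n-2}}g,\qquad \int_k\langle(\phi_k^{(n)})^2\rangle=\tfrac12(r_{n-1}-r_n).$$
In the energy of generation $n$, add and subtract a mass $M_n=M(r_{n-1})$ and complete the square. Summing over $n$ and subtracting $\mathcal E_*$ gives the identity
$$\begin{aligned}\Delta={}&\frac12\sum_n\int_k(\omega_k+M_n)\Big\|\phi_k^{(n)}-\frac{\eta^{(n)}}{\omega_k+M_n}\Big\|^2\\&+\frac14\sum_n\int_{r_{n-1}}^{r_{n-2}}g(x)\,[I_1(M(x))-I_1(M_n)]\,dx\\&+\frac14\sum_n\int_{r_n}^{r_{n-1}}[M(x)-M_n]\,dx+\frac14\int_{r_0}^\infty M(x)\,dx.\end{aligned} \tag{11}$$
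Every term is nonnegative, because $M(x)$ and $I_1(M)$ are nonincreasing. Hence $\Delta\ge0$. Equation (8) then gives $\int_0^\infty v\,dt\le|\mathcal E_*(0)|$.

When $\Delta\le\delta$, the three sums in (11) have the following consequences.

(i) In a two-point function summed over any set of generations, $\phi_k^{(n)}$ may be replaced by $\eta^{(n)}/(\omega_k+M_n)$ at a cost $O(\sqrt\delta)$. This follows from Cauchy–Schwarz and $\sum_n\langle(\eta^{(n)})^2\rangle\le D(0)$.

(ii) For Lipschitz $F$, one may replace $F(M_n)$ by $F(M(x))$ in $\sum_n\int_{r_{n-1}}^{r_{n-2}}g(x)F(M_n)\,dx$ at a cost $O(\delta)$. Indeed, $|I_1'|$ is bounded below on $[0,M(0)]$.

(iii) The steps of $\hat r_n=\min(r_n,L)$ are $O(\sqrt\delta)$.

*Explicit calculations.* We prove (2)–(4), and may assume that $\delta$ is small. Take two times $t,s$ with $\Delta\le\delta$. Write $b_n=B_n(t,s)$ and $b=B(t,s)$, and let a prime on $r_n$ or $M_n$ refer to the time $s$. The quantity
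$$Q_n(t,s)=b_n-\tfrac12(r_n+r_n')$$
is the squared distance between the sums of the first $n$ generations at the two times, so $Q_n\ge0$. By (i),
$$b_{n-1}-b_n=J_n\int_{b_{n-1}}^{b_{n-2}}g+e_n,\qquad\sum_n|e_n|\le K\sqrt\delta, \tag{12}$$
where $J_n=\int_k[(\omega_k+M_n)(\omega_k+M_n')]^{-1}$.

Consider first the early generations, with $u\le L$ at both times. By (i), (ii) and the replicon condition,
$$2\tilde C(t,t)=\int_u^\infty g(x)\,I_2(M(x))\,dx+O(\sqrt\delta)=L-u+2I_2(0)D(L)+O(\sqrt\delta).$$
As long as $r_{n-1},r'_{n-1}\ge L$, all the masses up to generation $n$ vanish. Summing (12) then gives
$$b_n=\psi(b_{n-1})+O(\sqrt\delta),\qquad \psi(x)=L+2I_2(0)[D(L)-D(x)].$$
The same recursion holds for $r_n$ and $r_n'$.

On $[L,\infty)$ the map $\psi$ is increasing and nonexpansive, with $\psi(L)=L$, $\psi'(L)=1$ and $\psi''<0$. Its iterates starting from $\infty$ therefore exceed $L$ by an amount of exact order $1/(n+1)$. The accumulated error is $O((n+1)\sqrt\delta)$. The induction thus runs up to a generation $n_0$ equal to a small multiple of $\delta^{-1/4}$, and
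$$L\le r_n,\ r_n',\ b_n\le L+K\delta^{1/4}\qquad\text{for }n=n_0-1,\ n_0. \tag{13}$$
In particular $b\lesssim L$. By (iii), all later steps of $r_n$ are $\approx0$.

Now assume only $u(t)\le L$. We still have $b_{n_0}\ge L$, since $Q_{n_0}\ge0$ and $r'_{n_0}\ge u(s)$. Sum (12) over $n>n_0$ and shift the index on the right. The boundary term is
$$2J_{n_0+1}\langle\eta^{(n_0+1)}(t)\,\eta^{(n_0+1)}(s)\rangle\le K(r_{n_0-1}-r_{n_0})^{1/2}\approx0 .$$
Hence
$$\sum_{n>n_0}\int_{b_n}^{b_{n-1}}[1-J_{n+1}\,g(x)]\,dx\approx0. \tag{14}$$

In the $n$th integral, $x\ge\bar r\equiv(\hat r_n+\hat r_n')/2$, because $Q_n\ge0$. Cauchy–Schwarz, followed by the monotonicity and the log-convexity of $g$, gives
$$J_{n+1}\le[g(\hat r_n)g(\hat r_n')]^{-1/2},\qquad g(x)\le g(\bar r)\le[g(\hat r_n)g(\hat r_n')]^{1/2}.$$
These three inequalities are strict in a quantitative way.

- Unless there is a single mode, the first has a relative gap of order $(M_{n+1}-M_{n+1}')^2$, by Lagrange's identity. This is of order $(\hat r_n-\hat r_n')^2$.
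- The second has a relative gap of order $\min(1,x-\bar r)$.
- Unless $D$ is a single exponential, the third has a relative gap of order $(\hat r_n-\hat r_n')^2$, since $(\ln g)''>0$ on $[0,L]$.

Under our assumptions, therefore,
$$1-J_{n+1}g(x)\ge K^{-1}\min\{1,\ (x-\hat r_n)^2+(x-\hat r'_n)^2\}.$$
For $x\in(b,b_{n_0}]$ define $n(x)$ by $x\in(b_n,b_{n-1}]$. By (14) and Markov's inequality there is $\lambda\approx0$ such that
$$|x-\hat r_{n(x)}|\le\lambda\quad\text{and}\quad|x-\hat r'_{n(x)}|\le\lambda \tag{15}$$
outside a set of $x$ of measure at most $\lambda$.

Fix $n\ge n_0$. Any $x$ in $(\max(b,\hat r_n)+\lambda,\,b_n]$ has $n(x)>n$ and violates (15). Any $x$ in $(b_n,\,\hat r_n-\lambda)$ has $n(x)\le n$ and violates it too. Both intervals thus have length at most $\lambda$. The same argument applies to $\hat r'_n$, so
$$b_n\approx\max(b,\hat r_n)\approx\max(b,\hat r_n')\qquad(n\ge n_0). \tag{16}$$
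Letting $n\to\infty$ gives
$$B(t,s)\gtrsim\min(u(s),L). \tag{17}$$

To prove (2), let $\beta$ be its right-hand side. Enlarge $\lambda$ so that it bounds the errors in (16) and (17) and the steps of $r_n$. Since $B\lesssim L$, we may assume $\beta+4\lambda\le L$. Choose $n\ge n_0$ with $\beta+3\lambda\le r_n(t')\le\beta+4\lambda$.

Applied to the pairs $(t,t')$ and $(t',t'')$, Eq. (16) forces $r_n(t)\approx r_n(t'')\approx\beta$. It also gives $Q_n(t,t')\approx Q_n(t',t'')\approx0$. The triangle inequality then gives $Q_n(t,t'')\approx0$, and so $B(t,t'')\le B_n(t,t'')\approx\beta$.

To prove (3), use (i):
$$C_k(t,s)\approx\frac12\sum_{n\ge0}\int_{b_n}^{b_{n-1}}\frac{g(x)\,dx}{[\omega_k+M(r_n)][\omega_k+M(r'_n)]}.$$
For $n\le n_0$, the masses $M(r_n)$, $M(r_n')$ and $M(x)$ all vanish, by (13). For $n>n_0$, Eq. (15) allows us to replace both masses by $M(x)$. The sum becomes $\mathcal C_k(b)$.

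To prove (4), take $r\in[u(t),L]$ and choose $n\ge n_0$ with $r_n\approx r$. We evaluate $\sum_{j\ge n+2}\langle\phi_k^{(j)}(t)\eta^{(j)}(t)\rangle$ in two ways. By (i) and (ii), it is $\approx\frac12\int_u^r g/(\omega_k+M)$. By definition and (16), it equals
$$\int_0^tds\,R_k(t,s)[D(B)-D(B_n)]\approx\int_0^tds\,R_k(t,s)[D(B)-D(r)]_+ .$$
The last integral is $\frac12\int_0^rg\,Y_k$. Thus
$$\int_0^rg(x)Y_k(x)\,dx\approx\int_{u(t)}^r\frac{g(x)\,dx}{\omega_k+M(x)}. \tag{18}$$
The function $Y_k$ is monotone and $M$ is Lipschitz. Take differences of (18) over intervals on either side of $b$, of length equal to the square root of the error. This gives (4). Next to $b=L$, the upper bound comes instead from $Y_k\le1/\omega_k$, which follows from (7). This completes the proof of (A).

*Stability on a time window.* Suppose that $B\le b$ for all pairs of times in a window of length $\tau\ge2$. Let $\bar m$ be the maximum of $m$ on the window. We claim that
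$$\bar m\ge m_*(b)-K\tau^{-1}\ln\tau. \tag{19}$$
By the monotonicity noted above, $R_k(t,s)\ge p_k(t-s)$ on the window, where
$$\dot p_k=-(\omega_k+\bar m)p_k+g(b)\,\tilde p*p_k,\qquad p_k(0)=1. \tag{20}$$
Hence, on $[0,\tau]$, we have $0\le p_k\le1$, $\int p_k\le1/\mu$ and $g(b)\int\tilde p\le\bar m$.

Let $q_k=\int_0^\tau e^{-zs}p_k(s)\,ds$ with $z=\tau^{-1}\ln\tau$, and put $M=z+\bar m-g(b)\tilde q\ge0$. Multiply (20) by $e^{-zs}$ and integrate over $[0,\tau]$. The boundary term and the truncated part of the convolution are both $O(e^{-z\tau})$, so
$$(\omega_k+M)q_k\ge1-K/\tau .$$
It follows that $z+\bar m=M+g(b)\tilde q\ge M+g(b)I_1(M)-K/\tau$, which proves (19).

*Aging regime under annealing.* As in Ref. [8], we combine a bound on the total dissipation with the stability of nearly stationary points.

Put $u_1=\epsilon^{-1/8}$. While $u\ge u_1$, we have $\mathcal E\le0$ and hence $\Delta\le|\mathcal E_*(u_1)|\le KD(u_1)$. Cover the rest of the annealing by $O(u_1/\epsilon\tau)$ windows of length $\tau=\epsilon^{-1/4}$. Let $V_j$ be the integral of $v$ over window $j$, so that $\sum_jV_j\le K$.

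For any $t$ in window $j$, the values of $B$ on that window are at most $u(t)+\epsilon\tau+\tau V_j$. By (10), $m$ varies there by at most $K(\epsilon\tau+\sqrt{\tau V_j})$. Since $m_*$ is bounded and Lipschitz, (19) gives
$$m(t)\ge m_*(u(t))-K\big[\tau^{-1}\ln\tau+\epsilon\tau+\sqrt{\tau V_j}\,\big].$$
Insert this in (8) and apply Cauchy–Schwarz to the sum over $j$:
$$\Delta\le K\big[D(u_1)+u_1(\tau^{-1}\ln\tau+\epsilon\tau)+\tau\sqrt{\epsilon u_1}\,\big]\le K\big[\epsilon^{\gamma/8}+\epsilon^{1/8}\ln(1/\epsilon)\big].$$
Once $u=0$, $\Delta$ can only decrease. Thus (A) applies at all times, with an error $\lambda$ that is a power of $\epsilon$.

It remains to fix the time dependence. Let $\beta_j$ be the supremum of $B(t,s)-u(s)$ over $u(s)\le L$ and $0\le t-s\le2^j\epsilon$. The dissipation bound gives $\beta_0\le K\epsilon$. Applying (2) with $t'$ at the midpoint gives $\beta_{j+1}\le\beta_j+\lambda$.

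The error therefore grows only as the logarithm of $t-s$. For small enough $\sigma$, it remains below $K\epsilon^\sigma$ up to $t-s=\exp(\epsilon^{-\sigma})$. Together with (17), this proves the first formula in (5), and (3) gives the second.

Enlarge $\lambda$ to include this error. Times $s'\in[s,t]$ then have $B(t,s')\le u(s)+\lambda$. By (17), times $s'<s$ have $B(t,s')\ge u(s)-\lambda$. Hence
$$Y_k(u(s)-2\lambda)\le\chi_k(t,s)\le Y_k(u(s)+\lambda),$$
and the third formula follows from (4) and (7). This proves (B).

*Stationary regime after a quench.* Now let $u\equiv0$. Since $\int v<\infty$, both $B$ and the variation of $m$ tend to zero on late windows of fixed length. Equation (19) then gives $\liminf m\ge m_*(0)$.

The reverse inequality says that the flow does not approach gapped states, a property related to the hardness of finding stable optima [15]. Fix $t$ and $M>M(0)$. Put
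$$A=\int_k\frac{A_k}{\omega_k+M},\qquad\Phi=\int_k\frac{\phi_k(t)}{\omega_k+M}.$$
By (9), $\|A\|^2\le g(0)I_2(M)<1$. Also $A\eta=0$, where $\eta$ stands for $\eta(t)$. Equation (1) reads $\dot\phi_k=-\omega_k\phi_k-A_k\tilde\phi+\eta$. Divide it by $\omega_k+M$ and integrate over $k$:
$$(1+A)\big[\tilde\phi-I_1(M)\eta\big]=M\Phi-\int_k\frac{\dot\phi_k}{\omega_k+M}.$$

Let $y$ solve the Volterra equation
$$y(ds)=\delta_t(ds)+ds\int_{[s,t]}y(ds')\,g(B(t,s'))\int_k\frac{R_k(s',s)}{\omega_k+M}.$$
Its iteration converges and gives $y\ge0$. For $X=\int y\,\eta$ we therefore have $w\equiv\ell(X)>0$, and the equation for $y$ gives $(1+A)(X-\eta)=w\Phi$. Eliminating $\Phi$,
$$\big\|\tilde\phi-I_1(M)\eta-(M/w)(X-\eta)\big\|\le\frac{K\sqrt v}{1-\|A\|}.$$
Apply $\ell$, using $\ell(\tilde\phi)=m$ and $\ell(\eta)=g(0)$. Since $w>0$,
$$m\le M+g(0)I_1(M)+K_M\sqrt v,$$
with $K_M$ independent of $t$. Every late window of unit length contains a time at which $v$ is small. Letting $M$ decrease to $M(0)$, we obtain $m\to m_*(0)$.

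It follows that $R_k(t,t-s)$ converges to the solution $p_k(s)$ of (20) with $b=0$ and $\bar m=m_*(0)$. Integrating (20) gives
$$\int_0^\infty p_k=\frac1{\omega_k+M_0},\qquad M_0=m_*(0)-g(0)\int_0^\infty\tilde p\ \ge0 .$$
Thus $M_0+g(0)I_1(M_0)=m_*(0)$. The minimizer is unique, so $M_0=M(0)$. This proves (6).

*Aging regime after a quench.* Suppose that $\Delta_\infty=0$. Equations (2) and (3) follow directly from (A).

For (4), fix a late time $s_0$ and take $\delta=\Delta(s_0)$. Times $s\le s_0$ drop out of the derivation of (18) as $t\to\infty$. Indeed, (13) applied to $t$ alone shows that the generation $n$ can be taken arbitrarily large. Cauchy–Schwarz gives $b_n-b\le K r_n(s)^{1/2}$, which tends to zero uniformly in $s\le s_0$.

So (4) holds for the response to times $s>s_0$. At $b=L$ this response already exhausts the sum rule (7), up to the error. Letting $s_0\to\infty$ proves (4) and $\tilde R(t,0)\to0$.

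For the converse, take $d=0$ and $D=(\theta+b)^{-\gamma}$ with $\gamma<1$, and suppose that $R(t,0)\to0$. Positivity gives
$$R(t,0)\ge R(t,s)R(s,0)\ge R(t,s)e^{-Ks}.$$
By (7), the measure $\mu R(t,s)\,ds$ therefore has mass tending to one, and it leaves every bounded interval of times.

Let $c(t)=C(t,t)$. Multiply (1) by $2\phi$ and use $2D(b)-bg(b)=2(1-\gamma)D(b)+\theta g(b)$. This gives the exact equation
$$\dot c+(1+\gamma)\mu c+\int_0^t\Sigma(t,s)[c(t)-c(s)]\,ds=\theta m-2(1-\gamma)\mathcal E .$$
The left side is the operator of (1) for a mode of frequency $(1+\gamma)\mu$. Its Green function lies between $0$ and $R$ and obeys the sum rule (7), so it too forgets finite times. The right side converges by (6). Hence $c$ has a limit, given by
$$(1+\gamma)\mu\,c_\infty=\theta m_*(0)-2(1-\gamma)[\mathcal E_*(0)+\Delta_\infty].$$

In $d=0$ we have $g(L)=\mu^2$, and $m_*=2\sqrt g-\mu$ on $[0,L]$. An elementary integration gives
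$$\theta m_*(0)-2(1-\gamma)\mathcal E_*(0)=(1+\gamma)\mu\,c_*,\qquad c_*=\frac L2+\frac{D(L)}{\mu^2}.$$
Therefore
$$(1+\gamma)\mu\,(c_\infty-c_*)=-2(1-\gamma)\Delta_\infty. \tag{21}$$

On the other hand, let $q=\liminf_{t,s\to\infty}C(t,s)$. Then $\limsup B=x\equiv2(c_\infty-q)$. Since $C=\iint R\,R\,D(B)$ and $D$ is decreasing, $q\ge D(x)/\mu^2$. Thus
$$c_\infty\ge\frac x2+\frac{D(x)}{\mu^2}\ge c_*,$$
because the middle expression is minimal at $x=L$. For $\gamma<1$ this is compatible with (21) only if $\Delta_\infty=0$. This proves (C).

In conclusion, the ultrametric solution of the pinned manifold follows from a single property: that the energy reaches $\mathcal E_*$. Slow removal of a smoothing achieves this in every dimension and for any range of the disorder, and the solution (5) is then explicit in both times.

We have not treated a thermal bath. Nor have we shown that a sudden quench reaches $\mathcal E_*$, except for the long-range particle under the condition $R(t,0)\to0$. For the quench, result (A) provides a simple test: if the energy is observed to tend to $\mathcal E_*$, all the two-time relations (2)–(4) follow.

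---

[1] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

[2] M. Mézard and G. Parisi, J. Phys. I (France) **1**, 809 (1991).

[3] G. Ben Arous and P. Kivimae, arXiv:2410.19094; arXiv:2410.22601; arXiv:2605.05631.

[4] L. F. Cugliandolo, J. Kurchan and P. Le Doussal, Phys. Rev. Lett. **76**, 2390 (1996), cond-mat/9509009.

[5] S. Franz and M. Mézard, cond-mat/9403004; L. F. Cugliandolo and P. Le Doussal, cond-mat/9505112.

[6] G. Folena, S. Franz and F. Ricci-Tersenghi, Phys. Rev. X **10**, 031045 (2020); G. Folena and F. Zamponi, SciPost Phys. **15**, 109 (2023); V. Citro and F. Ricci-Tersenghi, Phys. Rev. Lett. **135**, 247102 (2025).

[7] J. Lang, V. Citro, L. Leuzzi and F. Ricci-Tersenghi, arXiv:2608.20623.

[8] M. Sellke, Commun. Pure Appl. Math. **77**, 4065 (2024).

[9] E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); A. Montanari, arXiv:1812.10897; A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021).

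[10] B. Huang and M. Sellke, Commun. Pure Appl. Math. **78**, 60 (2025).

[11] I. J. Schoenberg, Ann. Math. **39**, 811 (1938).

[12] L. Piela, J. Kostrowicki and H. A. Scheraga, J. Phys. Chem. **93**, 3339 (1989).

[13] L. B. Ioffe, Phys. Rev. B **38**, 5181 (1988); M. Freixa-Pascual and H. Horner, Z. Phys. B **80**, 95 (1990).

[14] E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014); C. Jones and L. Pesenti, arXiv:2404.07881.

[15] B. Huang and M. Sellke, arXiv:2501.06427.
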